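\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Computable t.d.l.c.\ groups and finitely determined graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise computability of totally disconnected locally compact groups without reference to algorithms. Call a coloured vertex-transitive graph $Z$ finitely determined if it is the only connected vertex-transitive graph with a certain finite ball, and $\Aut(Z)$ has no proper closed vertex-transitive subgroup. Let $G$ be a closed vertex-transitive group of automorphisms of a connected locally finite graph $Y$. We show that $G$ is computably locally compact if, and only if, $Y$ is a component formed by some of the colours of a finitely determined graph $Z$, and $\Aut(Z)$ induces exactly $G$ on it. Up to a compact normal subgroup, this covers all compactly generated totally disconnected locally compact groups. It is the counterpart for these groups of the statement that a finitely generated group has solvable word problem precisely when it embeds in an isolated group.
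\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Melnikov and Nies \cite{MN22,MN24} have developed a computability theory for locally compact groups. For totally disconnected locally compact (t.d.l.c.) groups their notion is robust: computably locally compact presentations, computable Baire presentations and Haar computable meet groupoids all define the same class \cite{MN22,MNg}. They also showed that the Chabauty space of such a group is effectively closed, and that its computable points are the computably closed subgroups \cite{MN24}. All these descriptions mention algorithms.

For finitely generated groups one can do without algorithms. Higman \cite{Hig} proved that the recursively presented groups are the subgroups of finitely presented groups. Boone and Higman \cite{BH} proved that the word problem is solvable exactly when the group embeds in a simple subgroup of a finitely presented group. A more rigid form of this statement uses the \emph{isolated} groups of Cornulier, Guyot and Pitsch \cite{CGP}, those determined among all marked groups by a finite ball of their Cayley graph. Isolated groups have solvable word problem. Conversely, every group with solvable word problem embeds in an isolated one, by the solution of the Boone--Higman conjecture announced in \cite{OAI}.

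In this article we prove the corresponding theorem for t.d.l.c.\ groups. We first state the results, and then discuss earlier work and the method.

\subsection{Finitely determined graphs}
Compact presentability cannot play the part of finite presentability here. De la Salle and Tessera \cite{dlST} constructed continuum many vertex-transitive graphs with compactly presented automorphism groups, so a compact presentation is not a finite amount of information. We use a finite ball instead.

A \emph{graph} will be a countable set with finitely many binary relations, called \emph{colours}, of bounded degree. Distances and components refer to the underlying undirected graph. A \emph{pair} $(X,P)$ consists of a connected graph $X$ and a vertex-transitive subgroup $P$ of $\Aut(X)$ that is closed under pointwise convergence. Then $P$ is a compactly generated t.d.l.c.\ group. Conversely, let $G$ be such a group and $U$ a compact open subgroup. The action of $G$ on a Cayley--Abels graph with vertex set $G/U$ yields a pair, whose group is $G$ modulo the normal core of $U$.

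\begin{definition}
A connected vertex-transitive graph $Z$ is \emph{finitely determined} if
\begin{enumerate}
\item for some $R$, every connected vertex-transitive graph with the same ball of radius $R$ is isomorphic to $Z$, and
\item $\Aut(Z)$ has no proper closed vertex-transitive subgroup.
\end{enumerate}
\end{definition}

So there is exactly one pair with that ball. A Cayley graph with edges coloured by the generators is finitely determined if, and only if, the group is isolated.

Choose some of the colours of a pair $(Z,Q)$, and let $Y$ be a component of the graph that they form. The stabiliser of $Y$ in $Q$ is open and transitive on $Y$. Since vertex stabilisers are compact, it acts on $Y$ with compact kernel and closed image $G$. We call the pair $(Y,G)$ a \emph{block} of $(Z,Q)$. For Cayley graphs, a block is the subgroup generated by some of the generators.

\begin{theorem}\label{thm:main}
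For a pair $(Y,G)$ the following are equivalent:
\begin{enumerate}
\item $G$ has a computably locally compact presentation;
\item $(Y,G)$ is a block of $(Z,\Aut(Z))$ for some finitely determined graph $Z$.
\end{enumerate}
\end{theorem}

Thus a single finite ball, together with the bare requirement of transitivity, can force any computable pair. It forces the graph, and it forces both the presence and the absence of automorphisms.

\subsection{Groups that are isolated in their Chabauty space}
The theorem has the following consequence for topological groups.

\begin{corollary}\label{cor:main}
Let $G$ be a compactly generated, computably locally compact t.d.l.c.\ group, and let $N$ be the normal core of a compact open subgroup. Then $G/N$ is the quotient, by a compact normal subgroup, of an open subgroup of a t.d.l.c.\ group $P$ such that $P$ is computably locally compact, is compactly presented, and is an isolated point of its own Chabauty space.
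\end{corollary}

\subsection{Earlier work and the method}
The problem of recognising a transitive graph from a ball goes back to Benjamini and Georgakopoulos; see \cite{Geo,dlST}. Frisch and Tamuz \cite{FT} found an infinite graph that is isolated among transitive graphs. On the other hand, even the building of $\mathrm{SL}_n(\mathbb F_p((t)))$, $n\ge3$, fails to be locally-to-globally rigid; see the discussion in \cite{dlST}. We know of no earlier embedding theorem for non-discrete groups that characterises computability. In symbolic dynamics, the analogous realisation of effective objects by finite local rules is due to Hochman \cite{Hoc}.

The proof borrows several ideas. The theory in Section~\ref{s:theory} is a variant of the duality between a t.d.l.c.\ group and its meet groupoid \cite{MN22}. The gluing in Section~\ref{s:glue} is modelled on the universal groups of Burger--Mozes and Smith \cite{BM,Smi}. Lemmas~\ref{lem:twist} and~\ref{lem:K} adapt Higman's rope trick \cite{Hig}. Self-similarity is obtained from the recursion theorem, as in the tilings of Durand, Romashchenko and Shen \cite{DRS}. The only embedding theorem that we use is that of Birget, Olshanskii, Rips and Sapir \cite{BORS}; we do not use \cite{OAI}.

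The argument has three parts. First, we describe a pair by infinitely many axioms about finite-to-one maps. Second, we reduce these axioms to finitely many, together with relations between permutations, to which Higman's method applies. This produces a larger pair whose local rules force the given one. Third, we find a pair that is forced in this way by itself, and stack copies of it into a tower. The difficulty in the third part is to show that the self-referential rules are consistent. We solve it by making each relation conditional on a \emph{switch}. The switches close one at a time in a sequence of approximations, and the tower forces all of them to be closed.

\section{Patterns, and the proof of $(2)\Rightarrow(1)$}

Fix a vertex $o$ of a pair $(X,P)$. The \emph{$m$-pattern} of the pair is the rooted graph $B(o,m)$, together with all maps $g|_A$, $g\in P$, such that $A$ and $gA$ lie in this ball. By K\"onig's lemma a pair is determined up to isomorphism by its patterns. We call the pair \emph{computable} if its $m$-pattern can be computed from $m$. We can then label the vertices by natural numbers, extending the labelling one ball at a time, so that lists of neighbours are computable and the set of finite restrictions of elements of $P$ is decidable.

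\begin{lemma}\label{lem:comp}
Let a t.d.l.c.\ group $G$ act continuously and vertex-transitively, with compact stabilisers, on a connected graph $Y$. If $G$ is computably locally compact, the resulting pair is computable. Conversely, the group of a computable pair is computably locally compact.
\end{lemma}

\begin{proof}
By \cite{MNg,MN22} (see \cite[Section 6.1]{MN24}), a t.d.l.c.\ group is computably locally compact iff it has a computable Baire presentation, iff its meet groupoid of compact open cosets has a Haar computable copy. In such a copy, inverses, meets, and the partial product together with its domain are computable.

Identify the vertices with the left cosets of the stabiliser $U$. These are the nonempty cosets $v$ for which $v\cdot U$ is defined. A finite map $v_i\mapsto w_i$ is induced by $G$ iff $\bigcap_i w_i\cdot v_i^{-1}\ne\emptyset$, which is decidable. Each colour is a finite union of orbits of pairs of vertices, and the degree is known. So the patterns are computable.

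Conversely, list the vertices of a computable pair as $v_0,v_1,\dots$. The strings $(gv_0,\dots,gv_n)$ form a computable tree without dead ends. Only the root can have infinitely many successors, and the successors of the other nodes can be computed. Its paths are the elements of the group, and the operations are computable on them. This is a computable Baire presentation.
\end{proof}

The next lemma is the version, for varying graphs, of the fact that Chabauty spaces are effectively closed \cite[Theorem 1.1]{MN24}.

\begin{lemma}\label{lem:tree}
Fix the colours and a bound on the degree. There is a computable, computably bounded tree whose paths are the sequences of labelled patterns of pairs.
\end{lemma}

\begin{proof}
A node is a chain $D_0\subseteq\dots\subseteq D_n$. Here $D_n$ is a rooted graph with a family of partial isomorphisms, and $D_i$ is its ball of radius $i$, labelled by an initial segment of $\mathbb N$, with the members of the family that lie within it. We require that the family contain the identity, be closed under restriction, composition and inverse, and move the root to every vertex. We also require that, for $i<n$, each nonempty member in $D_i$ extend within $D_{i+1}$ to any given neighbour of its domain.

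The patterns of a pair satisfy these conditions. Along a path, back-and-forth extends each member of the family to an automorphism of $\bigcup_n D_n$ all of whose finite restrictions belong to the family. These automorphisms form a closed transitive group with the given patterns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$]
Restrict the tree to nodes that have the $R$-ball of $Z$. All its paths describe $(Z,\Aut(Z))$. By K\"onig's lemma, for each $m$ there is a height at which all nodes have isomorphic $D_m$, and we can search for it. So $(Z,\Aut(Z))$ is computable. The $m$-pattern of a block can be read off from the $m$-pattern of the whole pair. Now apply Lemma~\ref{lem:comp}.
\end{proof}

\section{The theory of a pair}\label{s:theory}

A \emph{direction} is a colour or its converse, and $N_c(v)$ is the set of neighbours of $v$ in direction $c$. Let $d\ge2$. A pair $(X,P)$ is \emph{$d$-bounded} if $P_v$ induces a group of order at most $d$ on each $N_c(v)$.

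Let $X^+$ be obtained by attaching two leaves to each vertex of $X$, using a new colour. The group $P^+=(\ZZ/2)^X\rtimes P$ acts on $X^+$. A \emph{sort} is a nonempty finite connected set $A\subseteq X^+$. We write $p\colon A\to B$ if $p=g|_A$ and $B=gA$ for some $g\in P^+$.

A \emph{step} is a couple $(A,A')$ with $A'=A\cup N_c(v)$ for some $v\in A$ and some direction $c$. The pointwise stabiliser of $A$ preserves $A'$. So the maps $p\colon A'\to A'$ with $p|_A=\id$ form a group $F(A,A')$, and its order is at most $d$ if the pair is $d$-bounded. A \emph{square} consists of two steps $(A,A_1)$, $(A,A_2)$, together with the steps $(A_1,A_3)$, $(A_2,A_3)$ where $A_3=A_1\cup A_2$.

\begin{definition}
A model $N$ of the theory $\TT(X,P)$ consists of a nonempty set $N(A)$ for each sort, a map $p^*\colon N(B)\to N(A)$ for each $p\colon A\to B$, and a map $\pi_{A'A}\colon N(A')\to N(A)$ for each step. The axioms are as follows.
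\begin{enumerate}
\item[(T1)] $\id^*=\id$, $(pq)^*=q^*p^*$, and $\pi_{AA}=\id$.
\item[(T2)] $\pi_{A'A}\,p^*=(p|_A)^*\,\pi_{B'B}$ whenever $p\colon A'\to B'$ and $B=p(A)$.
\item[(T3)] The four maps $\pi$ of each square commute.
\item[(T4)] $F(A,A')$ acts freely on $N(A')$, and $\pi_{A'A}$ is a surjection whose fibres are its orbits.
\end{enumerate}
The \emph{standard model} $M$ has $M(A)=\{g|_A: g\in P^+\}$, with precomposition and restriction as its maps. The group $P^+$ acts on $M$ by postcomposition.
\end{definition}

Write $A\preceq A'$ if a chain of steps leads from $A$ to $A'$. Composition along the chain gives a surjection $\pi_{A'A}$ with finite fibres, and this map does not depend on the chain. Indeed, for two chains $(A_i)$, $(B_j)$ the sets $A_i\cup B_j$ form a grid of squares, and two sides of the grid consist of trivial steps. Also, every sort $A$ satisfies $A\preceq B(o,n)$ for all large $n$.

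Every model $N$ defines a graph $\varphi(N)$ on $N(\{o\})$, with the colours of $X$. For $v\in X$ at distance at most $1$ from $o$ we have $\{v\}\preceq B(o,2)$. Let $\mathrm{ev}_v=(o\mapsto v)^*\,\pi_{B(o,2)\{v\}}$. The colour $c$ of $\varphi(N)$ is the relation
\[
\varphi_c=\{(\mathrm{ev}_o(z),\mathrm{ev}_v(z)) : z\in N(B(o,2)),\ v\in N_c(o)\}.
\]
Identifying $M(\{o\})$ with $X$, we have $\varphi(M)=X$.

\begin{lemma}\label{lem:force}
Let $N$ be a model of $\TT(X,P)$ whose automorphism group is transitive on each set $N(A)$. Then each component $C$ of $\varphi(N)$ can be identified with $X$ in such a way that the following holds. For every $Q\le\Aut(N)$ that is transitive on each $N(A)$, the stabiliser of $C$ in $Q$ induces a dense subgroup of $P$.
\end{lemma}

\begin{proof}
Choose compatible points of $N$ along the sorts $B(o,n)$, starting from a point of $C$. Projecting them gives points $z_A\in N(A)$ with $\pi_{A'A}(z_{A'})=z_A$ for all $A\preceq A'$. Define $h\colon M\to N$ by $h(p)=p^*(z_B)$ for $p\colon A\to B$. By (T1) and (T2), $h$ is a homomorphism. By (T4), it maps each fibre of each $\pi_{A'A}$ bijectively onto a fibre.

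We show that $h$ is injective. Write $p\approx q$ if $p,q\in M(A)$ and $h(p)=h(q)$. This relation is $P^+$-invariant. To see this, take a ball $B\succeq p(A),q(A)$. The maps $p^*\pi_{B\,p(A)}$ and $q^*\pi_{B\,q(A)}$ agree at $z_B$. By transitivity they agree on all of $N(B)$, and their values at $h(g|_B)$ are $h(gp)$ and $h(gq)$.

Suppose that $p\approx q$, and let $g\in P^+$ extend $p$. Lift $q$ through the fibres along larger and larger balls. Since $P^+$ is closed, we obtain $g'\in P^+$ extending $q$ with $g|_B\approx g'|_B$ for all sorts $B$. By invariance, $n=g^{-1}g'$ satisfies $n|_B\approx\id_B$ for all $B$.

Let $a$ interchange the two leaves at a vertex $v$. Then $(an)|_B\approx a|_B$ by invariance, and $(na)|_B\approx a|_B$ by precomposition. The elements $an$ and $na$ agree at $o$, and $h$ is injective on fibres, so $an=na$. Hence $n$ fixes every $v\in X$. In particular it fixes $o$, and injectivity on fibres gives $n=1$. Thus $p=q$.

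So $h(M)$ is a copy of $M$. It is the closure of any one of its points under images and preimages. Therefore $h$ identifies $X$ with $C$. Moreover, the stabiliser of $C$ in $Q$ stabilises $h(M)$ and is transitive on each $h(M(A))$.

An automorphism of $M$ sends the maps $\id_A$ to the restrictions of a single $g\in P^+$. Since $p=p^*(\id_B)$ for $p\colon A\to B$, the automorphism is postcomposition by $g$. Finally, a subgroup of $P^+$ that is transitive on every $M(A)$ is dense.
\end{proof}

\section{Gluing, and Higman's method}\label{s:glue}

\subsection{Spaces and operators}
A \emph{space} is a countable set with a base point, an integer-valued metric with finite balls, and a specified group of isometries. It is \emph{homogeneous} if the group is transitive. A group with a proper length function is a homogeneous space under left multiplication. Products carry the maximum metric and the product group.

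An \emph{operator} is an equivariant map $f$ from an orbit to an orbit. It is determined by its value at one point, and its \emph{length} $|f|$, the distance from $v$ to $fv$, does not depend on $v$. A group of invertible operators on an orbit acts freely. An operator is an \emph{$F$-quotient} if its fibres are the orbits of a finite group $F$ of operators. Suppose that $\tau$ is an $F$-quotient, $\tau'$ is an $F'$-quotient, and $b$ is invertible with $bFb^{-1}=F'$. Then there is a unique invertible operator $\bar b$ with $\bar b\tau=\tau'b$. We call it the \emph{descent} of $b$.

Patterns of spaces are defined as for pairs, with the metric in place of the colours. Operators that we name will come with a \emph{weight}, an upper bound for their length. The $m$-pattern also records the named operators of weight at most $m$. When an operator is defined by composition or descent, its weight will be at least the sum of the weights of the operators in its definition.

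\subsection{Trees of spaces}
Take finitely many spaces, called \emph{pieces}. A \emph{bridge} consists of two orbits $O,O'$ in the pieces, groups $Q,Q'$ of invertible operators on them, an isomorphism $\eta\colon Q\to Q'$, and an integer length $w\ge1$. We assume that the bridges connect the pieces, and that only finitely many have any given length.

Start with one copy of a piece. For each end $(O,Q)$ of a bridge and each $Q$-orbit in $O$, attach a new copy of the piece at the other end, by an $\eta$-equivariant bijection from this $Q$-orbit to a $Q'$-orbit. Continue in the new copies with all ends and orbits that have not been used. We obtain a tree of copies.

Each bridge now gives a bijection $t$, from the points of type $O$ to those of type $O'$, such that $tqt^{-1}=\eta(q)$. Take the largest metric for which $|t|\le w$ and distances within copies are not increased. Take as the group all permutations that commute with the maps $t$ and carry copies to copies by elements of the groups of the pieces. The result is the \emph{glued space}. Operators of the pieces act on it copy by copy. Their relations and the property of being an $F$-quotient are preserved.

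\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item Each map between two copies given by the group of their piece extends to an element of the group of the glued space.
\item Suppose that each bridge satisfies $\big||q|-|\eta(q)|\big|\le 2w$ for all $q\in Q$, and that $O$ and $O'$ meet the $w$-balls around the base points. Then the copies are isometrically embedded. The $m$-pattern of the glued space can be computed from the $9m$-patterns of the pieces and the bridges of length at most $3m$. For each of these bridges one needs only the couples $(q,\eta(q))$ with both lengths at most $6m$.
\item If all bridges are longer than $m$, then the $m$-pattern is that of the first piece.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that compatible maps $g$ have been defined on a subtree of copies. Let a further copy be attached along $Qv$. By transitivity, some element of the group of its piece sends $tv$ to $tgv$. By equivariance it is compatible with $g$ on all of $Qv$. Continuing, we obtain a covering of the tree by itself, which is an automorphism.

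(2) Consider an innermost excursion of a path across a bridge, leaving a copy at $v$ and returning at $qv$. It has length at least $2w+|\eta(q)|\ge|q|$, so it can be removed. Hence copies are isometrically embedded, and shortest paths need not backtrack in the tree.

The ball $B(o,3m)$ meets each copy in a set of diameter at most $6m$. On entering a new copy, we may take one entry point to lie within distance $w\le 3m$ of its base point. So the stated data allow us to build this ball copy by copy, together with the distances between points of $B(o,m)$.

Let $p$ be a partial map of $B(o,m)$, and let $v$ lie in its domain. Then $p$ is induced by the group iff it extends to a map $B(v,2m)\to B(o,3m)$ that respects the bridges and is induced on each copy by the group of the piece. For the nontrivial direction, note that the copies meeting $B(v,2m)$ form a subtree, each edge of which is crossed inside the ball. So the proof of (1) applies. This criterion can be checked from the data.

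(3) A path that leaves a copy and returns to it is longer than $2m$. Now use (1).
\end{proof}

\begin{lemma}[Twisting]\label{lem:twist}
Let $U$ be a homogeneous space, and let $F$ be a finite group of operators on it. Let $E$ be a group with a proper length function, and let $L\le E$. Let $\psi$ be a homomorphism from $L$ to the invertible operators of $U$ that centralise $F$, such that
\[|\psi(l)|+|f|\le|l|\qquad(1\ne l\in L,\ f\in F).\]
Then there is a homogeneous space, made of isometrically embedded copies of $U\times E$, with an operator $t$ of length at most $1$ such that $t$ centralises $F$ and
\[tlt^{-1}=\psi(l)\,l\qquad(l\in L).\]
Here $E$ acts on the second factor by right multiplication by inverses, and so commutes with the operators of $U$. Lemma~\ref{lem:glue}(2) applies to this space.
\end{lemma}

\begin{proof}
Use the single piece $U\times E$ and one bridge of length $1$, given by $fl\mapsto f\psi(l)l$ on $F\times L$. For $l\neq1$ both operators have length $|l|$.
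\end{proof}

We mostly use the following special case. Let $b_1,b_2,\dots$ be invertible operators centralising $F$, listed in order of weight, with finitely many of each weight. Let $m_i\ge1$ be the weight of $b_i$ plus the largest weight in $F$. In the free group $E$ on $x,y$ put $u_i=y^ix^{m_i}y^i$. No letter $x$ cancels in a reduced product of the $u_i$. So they freely generate a subgroup $L$, and $\psi(u_i)=b_i$ satisfies the hypothesis. In the twisted space
\[b_i=t\,u_i\,t^{-1}u_i^{-1},\]
where $x,y,t$ have length at most $1$ and centralise $F$. We say that we have \emph{coded} the $b_i$ \emph{over $F$}. An operator $b_i$ of weight greater than $6m$ has no influence on the $m$-pattern.

\subsection{One finitely presented group for all machines}
Fix a finite alphabet $S_1$. Let $W_e$ be the $e$-th computably enumerable set of group words over $S_1$.

\begin{lemma}\label{lem:K}
There are a finitely presented group $K\ne1$ with solvable word problem, a constant $C_K$, and finitely generated subgroups $L_e\le K$ with the following properties. The generators of $L_e$ can be computed from $e$, and they include elements $l_s$ for $s\in S_1$. Moreover:
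\begin{enumerate}
\item word length in $L_e$ is at most $C_K$ times word length in $K$;
\item given elements $q_s$ of a group, the map that sends $l_s$ to $q_s$ and the other generators to $1$ extends to a homomorphism on $L_e$ iff the $q_s$ satisfy all relators in $W_e$.
\end{enumerate}
In particular, membership in $L_e$ is decidable, uniformly in $e$.
\end{lemma}

\begin{proof}
We may assume that at most one word enters $W_e$ at each stage $n\ge1$, and we ignore freely trivial words. In the free group $\Phi$ on $S_1\cup\{z\}$, let $N_e$ be generated by the words $z^nrz^n$, where $r$ enters at stage $n$. The initial power of $z$ in a nontrivial element of $N_e$ reveals its first factor. Removing that factor lowers the number of letters from $S_1$. So membership in $N_e$ is uniformly decidable.

Hence the doubles $L_e=\Phi*_{N_e}\Phi$ have uniformly solvable word problem. Property (2) holds when the $l_s$ are taken from the first copy of $\Phi$.

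Give $\bigoplus_eL_e$ the proper length function $\sum_e(e+1)|l_e|$, and code all its generators over the trivial group. The resulting group of operators $\langle x,y,t\rangle$ contains every $L_e$. It has solvable word problem because the patterns are computable. Since copies are isometrically embedded, word length in $L_e$ is at most word length in $x,y,t$.

By \cite[Theorem 1.1]{BORS}, every finitely generated group with solvable word problem embeds, with bounded distortion, in a finitely presented group that has a computable isoperimetric function. Let $K$ be such a group for $\langle x,y,t\rangle$.
\end{proof}

\section{A pair that forces a given pair}\label{s:step}

From now on we fix a computable pair $(Y,G)$, and $d\ge2$ such that it is $d$-bounded. We describe a construction that turns one $d$-bounded pair into another.

The construction introduces finite alphabets $S_0\subseteq S_1\subseteq S$ of invertible operators, and finitely many operators $\tau_\varepsilon$. These lists of letters depend only on $d$. We call a pair \emph{admissible} if it is $d$-bounded, its colours are $S$, the $\tau_\varepsilon$ and the colours of $Y$, and each colour in $S$ is the graph of a permutation.

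The input is an admissible pair $(X,P)$, with its vertices labelled ball by ball. There are parameters $k,e\ge0$, and a large integer $\lambda$ that will be fixed in Proposition~\ref{prop:local}. \emph{Bounded} means bounded in terms of $d$ alone.

The \emph{level} of a sort $A$ is the least $n$ with $A\subseteq B(o,n-1)$. The level of a symbol, square or axiom of $\TT(X,P)$ is the largest level of a sort that it mentions. There are finitely many of these of each level. We list them level by level, and make all choices by a fixed computable rule in terms of the labels.

\subsection{Step 1: making the squares standard}
A \emph{type} is a finite group $H$ with normal subgroups $H_1,H_2$ whose orders and indices are at most $d$. Fix representatives of the finitely many types. The \emph{standard square} of a type is the space
\[H\sqcup H/H_1\sqcup H/H_2\sqcup H/H,\]
in which distinct points are at distance $1$ and $H$ acts on the left. Its four projections are operators. Let $\tau_\varepsilon$ range over these projections, for all types. Each $\tau_\varepsilon$ is an $F_\varepsilon$-quotient, where $F_\varepsilon$ is one of $H_i$, $H/H_i$ acting on the right. So $|F_\varepsilon|\le d$.

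Let $\sigma$ be a square of $\TT(X,P)$, with sorts $A,A_1,A_2,A_3$. The operators $p^*$ with $p\colon A_3\to A_3$ and $p|_A=\id$ form a group $H_\sigma$. With the subgroups given by $F(A_1,A_3)$ and $F(A_2,A_3)$, it is isomorphic to a type. The maps from $M(A_3)$ to $M(A)$, $M(A_1)$, $M(A_2)$ are quotients by these three groups.

Make $M$ into a space with group $P^+$ and base point $\id_{\{o\}}$. For distinct $p\colon A\to B$ and $p'\colon A'\to B'$ the distance is
\[\lambda\,\big(\operatorname{level}A+\operatorname{level}A'+\operatorname{diam}(B\cup B')\big).\]
Glue a single point, the standard squares and $M$ along the following bridges:
\begin{enumerate}
\item[(a)] bridges with trivial groups from the point to each orbit of each standard square, of length $1$, and to each $M(A)$, of length $4\lambda\operatorname{level}A$;
\item[(b)] for each isomorphism $\eta\colon F_\varepsilon\to F_{\varepsilon'}$, a bridge $c_\eta$ of length $1$ between the domains of $\tau_\varepsilon$ and $\tau_{\varepsilon'}$;
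\item[(c)] for each square $\sigma$, a bridge of length $4\lambda\operatorname{level}\sigma$ from $M(A_3)$ to the orbit $H$ of its standard square, given by an isomorphism of types.
\end{enumerate}
The hypotheses of Lemma~\ref{lem:glue}(2) hold.

The copies of the single point form a homogeneous space, and the bridges (a) identify every orbit with it. Let $U_1$ be its product with $\ZZ$, and let $\zeta$ be the generator of $\ZZ$. All the operators above now act on $U_1$. In particular, $U_1$ is a model of $\TT(X,P)$ in which every sort is interpreted as the whole set.

The bridge (c) has descents at the other three corners of $\sigma$. Call it and these descents the \emph{corner operators} of $\sigma$. Each of the four maps $\pi$ of $\sigma$ satisfies
\begin{equation}\label{eq:std}
\pi=\alpha^{-1}\tau_\varepsilon\beta,
\end{equation}
where $\tau_\varepsilon$ is the corresponding side of the standard square and $\alpha,\beta$ are corner operators.

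The $\tau_\varepsilon$, the elements of the $F_\varepsilon$, the $c_\eta$ and $\zeta$ have bounded weights. Symbols and corner operators of level $n$ receive a weight $c\lambda n$, where $c\ge1$ is bounded.

\subsection{Step 2: finitely many letters}
Each step occurs in a square of the same level. Express each $\pi$ by \eqref{eq:std}, using the first square in which it occurs. Consider the instances of (T2), and the assertions that $\pi$ also equals its other expressions \eqref{eq:std}. After this substitution, each of them has the form
\begin{equation}\label{eq:wire}
\alpha\tau_\varepsilon\beta=\alpha'\tau_{\varepsilon'}\beta',
\end{equation}
where $\alpha,\beta,\alpha',\beta'$ are words of bounded length in the $p^*$ and the corner operators.

Since \eqref{eq:wire} holds in $U_1$, the operator $\beta'\beta^{-1}$ carries $F_\varepsilon$-orbits to $F_{\varepsilon'}$-orbits. As operators are determined by one value, it conjugates $F_\varepsilon$ onto $F_{\varepsilon'}$. So $\beta'\beta^{-1}=c_\eta b$ for some $\eta$ and some $b$ that centralises $F_\varepsilon$. If the equation has level $n$, we give $b$ a weight $c'\lambda n$, where $c'\ge1$ is bounded.

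For each $\varepsilon$ in turn, code these operators $b$ over $F_\varepsilon$. Then code all the $p^*$ and all corner operators over the trivial group.

One more coding over the trivial group, with letters $x_*,y_*,t_*$, produces the switches. These three letters are also colours of the input $X=M(\{o\})$. As such they define three operators on $U_1$, which we give weight $12\lambda$. We code these three operators, followed by $a_1,a_2,\dots$, where $a_j$ has weight $12\lambda j$ and
\[a_j=1\ \text{ for } j\le k+1,\qquad a_j=\zeta\ \text{ for } j>k+1.\]
Let $\hat x_*,\hat y_*,\hat t_*$ be the words that code the first three operators. Let the \emph{switch} $g_j$ be the word that codes $a_j$, and put
\[\gamma_j=g_j(\hat x_*,\hat y_*,\hat t_*).\]
These words depend only on $\lambda$. Note that $\gamma_j$ acts on each copy of $M(\{o\})$ as the word $g_j$ acts on the input $X$.

Call the resulting space $U_2$. Let $S_0$ consist of the elements of the $F_\varepsilon$, those $\tau_\varepsilon$ for which $F_\varepsilon=1$, the $c_\eta$, all coding letters so far, and the descents of the $c_\eta$ and of the letters used to code over the $F_\varepsilon$. Let $\Sigma_0$ be the following finite list of statements, which hold in $U_2$:
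\begin{itemize}
\item the letters of $S_0$ are permutations;
\item $F_\varepsilon$ acts freely, and $\tau_\varepsilon$ is a surjection whose fibres are its orbits;
\item the standard squares commute;
\item the descents in $S_0$ satisfy their defining equations.
\end{itemize}

\begin{lemma}\label{lem:terms}
The codings assign to each symbol of $\TT(X,P)$ a term in $S_0^{\pm1}$ and the $\tau_\varepsilon$. There is a set $\mathcal R$ of group relations over $S_0$, true in $U_2$, such that these terms turn every nonempty structure satisfying $\Sigma_0$ and $\mathcal R$ into a model of $\TT(X,P)$. The terms and relations that belong to a given level depend only on a finite labelled pattern of $(X,P)$.
\end{lemma}

\begin{proof}
Replace each $p^*$ and each corner operator by its code. The axioms (T1) become group relations over $S_0$, and we put them in $\mathcal R$.

For \eqref{eq:wire}, let $w$ be the code of $b$, and let $\bar w$ be the same word in the descents. Then $\Sigma_0$ implies $\bar c_\eta\bar w\,\tau_\varepsilon=\tau_{\varepsilon'}c_\eta w$. So \eqref{eq:wire} follows from the relations $\beta'\beta^{-1}=c_\eta w$ and $\alpha'^{-1}\alpha=\bar c_\eta\bar w$, which we put in $\mathcal R$. This gives (T2). It also gives (T3), since the standard squares commute.

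For (T4), use \eqref{eq:std} and add the finitely many relations that say how $\beta$ conjugates the operators $p^*$, $p\in F(A,A')$, onto $F_\varepsilon$. The last assertion holds because all lists and choices were made level by level.
\end{proof}

\subsection{Step 3: conditional relations}
Suppose that we are also given words $\rho_{j0}$ over $S_0$, for $j\ge1$. Put $\rho_{j1}=g_{j+1}$. We make two assumptions:
\begin{enumerate}
\item[(A1)] for $j>k$, the word $g_j$ has infinite order on the input $X$;
\item[(A2)] for $j\le k$, we have $\rho_{j0}=1$ on $U_2$.
\end{enumerate}

Take the piece $U_2\times\ZZ$, and let $\xi$ generate the new factor. For $j>k$, the operators $\gamma_j$, $\xi$, $\rho_{j0}\xi$ and $\rho_{j1}\xi$ all have infinite order. So we can glue along bridges $\mu_{j0},\mu_{j1},\nu_j$ of length $\lambda j$ with
\[\mu_{ji}\gamma_j\mu_{ji}^{-1}=\rho_{ji}\xi,\qquad \nu_j\gamma_j\nu_j^{-1}=\xi.\]
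For $j\le k$ put $\mu_{ji}=\nu_j=1$.

Give $\mu_{ji}$ and $\nu_j$ weight $\lambda j$, and code them over the trivial group. Let $S_1$ be $S_0$ together with the three new letters. Call the resulting space $U_3$. For all $j\geq1$ and $i\in\{0,1\}$ it satisfies
\begin{equation}\label{eq:cond}
\rho_{ji}=\mu_{ji}\gamma_j\mu_{ji}^{-1}\,\nu_j\gamma_j^{-1}\nu_j^{-1}.
\end{equation}
Indeed, for $j\le k$ both sides are trivial, by (A2) and the choice of $a_{j+1}$.

Using the codes, write \eqref{eq:cond} as a relator $R_{ji}$ over $S_1$. This word depends only on $\lambda$, $j$, $i$ and $\rho_{ji}$. In any structure where $R_{ji}$ holds, $\gamma_j=1$ implies $\rho_{ji}=1$.

\subsection{Step 4: finitely many relations}
Our last assumption is:
\begin{enumerate}
\item[(A3)] every word in $W_e$ is one of the $R_{ji}$.
\end{enumerate}
By Lemma~\ref{lem:K}(2) there is then a homomorphism $\psi$ from $L_e$ to the operators of $U_3$ that sends $l_s$ to $s$ and the other generators to $1$. The letters of $S_1$ have bounded weight. So by Lemma~\ref{lem:K}(1), we have $|\psi(l)|\le|l|$ once word length in $K$ is multiplied by a bounded constant.

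Twist by $\psi$, with $E=K$ and $F=1$, and call the result $U_4$. Let $t_K$ be the new operator, and let $S$ consist of $S_1$, $t_K$ and the generators of $K$. Let $\Sigma_1$ be the following finite list of statements, which hold in $U_4$:
\begin{itemize}
\item the letters of $S$ are permutations, and the defining relations of $K$ hold;
\item the generators of $K$ commute with the letters of $S_1$;
\item $t_Klt_K^{-1}=\psi(l)l$ for each generator $l$ of $L_e$.
\end{itemize}
In any structure satisfying $\Sigma_1$, we have $t_K\omega t_K^{-1}=\psi(\omega)\omega$ for each word $\omega$ in the generators of $L_e$. Hence $\psi(\omega)=1$ whenever $\omega=1$ in $L_e$. By Lemma~\ref{lem:K}(2),
\begin{equation}\label{eq:We}
\Sigma_1\text{ implies all relators in }W_e.
\end{equation}

Finally, make $U_4\times Y$ into a graph. The colours $S$ and $\tau_\varepsilon$ are the graphs of these operators on the first coordinate, and the colours of $Y$ act on the second. The \emph{output} is the component of the base point, with the closure of the group induced on it.

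\subsection{Locality of the construction}

\begin{proposition}\label{prop:local}
Let $\lambda$ be large enough in terms of $d$, and assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item The output is admissible, and the colours of $Y$ define the block $(Y,G)$ in it. On the output, $g_j$ is trivial for $j\le k+1$ and has infinite order for $j>k+1$.
\item For $1\le m\le k+1$, the $m$-pattern of the output can be computed from $e$, $m$ and the labelled $(m-1)$-pattern of the input. The algorithm does not depend on $k$ or on the words $\rho_{j0}$. For $m=1$ it does not consult the input.
\item In the same way one can decide whether a word of length at most $m$ over $S_0$ is trivial on $U_2$. This does not require {\rm(A1)--(A3)}. Such a word is trivial on $U_2$ iff it is trivial on the output.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A fibre of $\tau_\varepsilon$ is a free $F_\varepsilon$-orbit, and the group commutes with $F_\varepsilon$. So the group induced on the fibre has order at most $|F_\varepsilon|\le d$. The other assertions are immediate from the construction.

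(2) The construction consists of a bounded number of products and gluings, and the letters $S$ and $\tau_\varepsilon$ have bounded weights. The gluing along the $\mu_{ji},\nu_j$ will be handled by Lemma~\ref{lem:glue}(3). Every other gluing is covered by Lemma~\ref{lem:glue}(2), and multiplies the radius of the data that we need by a bounded factor. So there is a bounded $C$, independent of $\lambda$, $e$ and $k$, such that only the following enter the computation of the $m$-pattern:
\begin{itemize}
\item the $Cm$-pattern of $M$;
\item bridges of length at most $Cm$, and named operators of weight at most $Cm$;
\item the $Cm$-ball of $K$, with membership in $L_e$, and the $m$-pattern of $(Y,G)$.
\end{itemize}
The items in the last line are computable.

All distances in $M$ carry the factor $\lambda$, and everything of level $n$ has length or weight at least $\lambda n$. So after enlarging $C$, the first two lines involve the input only through its labelled $\lfloor Cm/\lambda\rfloor$-pattern. They do not involve it at all if $Cm<\lambda$.

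Take $\lambda>C$. Then $\lfloor Cm/\lambda\rfloor\le m-1$. The operators $a_j,\mu_{ji},\nu_j$ enter only for $j<m\le k+1$, and for these $j$ they are trivial. The bridges of Step~3 have length at least $\lambda(k+1)>Cm$, so Lemma~\ref{lem:glue}(3) does apply.

(3) Apply the same argument to Steps 1 and 2. The later spaces are made of copies of $U_2$, on which $S_0$ acts as before.
\end{proof}

We fix such a $\lambda$.

\section{Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$}

By Lemma~\ref{lem:comp}, the pair $(Y,G)$ is computable, so Section~\ref{s:step} applies.

\subsection{The fixed point}
List all group words over $S_0$ as $w_1,w_2,\dots$, so that $w_j$ has length at most $j$. By the recursion theorem there is an index $e$ such that $W_e$ is enumerated by the following procedure.

At stage $j\ge1$, run the algorithm of Proposition~\ref{prop:local}(2) on $e$, $j$ and $D_{j-1}$; for $j=1$ no pattern is needed. Relabel the result so that it extends $D_{j-1}$, and call it $D_j$. Let $\rho_{j0}$ be $w_j$ if this word fixes the root of $D_j$, and the empty word otherwise. Enumerate $R_{j0}$ and $R_{j1}$.

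We do not yet know that any stage is completed, or that its result is the pattern of a pair. If stage $j$ is never completed, let $\rho_{j0}$ be the empty word. In any case the words $\rho_{j0}$ are defined, and (A3) holds.

\begin{lemma}\label{lem:approx}
Every stage is completed. There are labelled admissible pairs $(X_k,P_k)$, $k\ge0$, such that $(X_{k+1},P_{k+1})$ is the output for the input $(X_k,P_k)$ with parameters $k$ and $e$. For $k\ge1$, the labelled $k$-pattern of $(X_k,P_k)$ is $D_k$.
\end{lemma}

\begin{proof}
Let $X_0$ be the Cayley graph of the free group on the set of colours, and let $P_0$ be that free group. Suppose that we have the pairs up to index $k$.

Assumption (A1) holds for $X_k$. For $k=0$ this is clear, and otherwise it is Proposition~\ref{prop:local}(1). For (A2), let $j\le k$. The word $\rho_{j0}$ is trivial on $X_j$. By Proposition~\ref{prop:local}(3), this fact depends only on $D_{j-1}$, which is also a pattern of $X_k$. So $\rho_{j0}$ is trivial on the space $U_2$ built from $X_k$.

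Hence the output $(X_{k+1},P_{k+1})$ exists, and stage $k+1$ computes its $(k+1)$-pattern. If $k\ge1$, its $k$-pattern is obtained by the very computation that produced $D_k$. So the relabelling succeeds and the stage is completed. We label $X_{k+1}$ so as to extend $D_{k+1}$.
\end{proof}

By Lemma~\ref{lem:tree}, the $D_k$ are the patterns of a pair $(X,P)$. A property of a ball of fixed radius holds in $X$ iff it holds in $X_k$ for all large $k$. In particular $(X,P)$ is admissible. The patterns of a block can be read off from those of the pair, so $(X,P)$ has the block $(Y,G)$.

Let the terms and the set $\mathcal R$ of Lemma~\ref{lem:terms} now be those for $(X,P)$. At each level they coincide with those for $(X_k,P_k)$, for all large $k$. So each relation in $\mathcal R$ holds in $X_{k+1}$ for large $k$, and therefore in $X$.

For a graph $N$ satisfying $\Sigma_0$, define the graph $\varphi(N)$ on the same vertex set by means of these terms. The relations $\varphi_c$ are determined within a fixed distance in $N$. Thus each component of $\varphi(N)$ lies in a component of $N$, and $\varphi$ commutes with disjoint unions.

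Let $\Sigma$ consist of $\Sigma_0$, $\Sigma_1$, the relation $g_1=1$, and the statements that $\varphi_s$ is the graph of the word $\hat s$, for $s\in\{x_*,y_*,t_*\}$. These are finitely many local properties of $X_k$ for large $k$. So $X$ satisfies $\Sigma$.

\begin{lemma}\label{lem:self}
The graph $\varphi(X)$ is a disjoint union of at least two copies of $X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:terms}, $X$ is a model of $\TT(X,P)$, and $P$ acts transitively on each of its sorts. By Lemma~\ref{lem:force}, every component of $\varphi(X)$ is a copy of $X$.

Let $1\ne a\in K$. In $U_4$ the relations $\varphi_c$ stay within the copies of $U_3$, whereas $a$ moves each point to a different copy. So for large $k$ there is no path in $\varphi(X_k)$ from $o$ to $ao$. The existence of such a path of a given length is a local property, so there is none in $\varphi(X)$ either.
\end{proof}

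\subsection{The tower}
A \emph{tower} is a nonempty set $V$ with graphs $V_n$ on it, $n\in\ZZ$, such that
\begin{itemize}
\item $V_n=\varphi(V_{n+1})$,
\item every component of every $V_n$ is isomorphic to $X$, and
\item any two points lie in the same component of some $V_n$.
\end{itemize}

Towers exist. By Lemma~\ref{lem:self}, choose copies $X^0\subseteq X^1\subseteq\cdots$ of $X$ such that $X^i$ is a component of $\varphi(X^{i+1})$. Let $V$ be their union, and let $V_n$ be the union of the graphs $\varphi^{i-n}(X^i)$ over $i\ge\max(n,0)$.

Any two towers with base points are isomorphic. Indeed, for each $n$ the rooted isomorphisms between the components of the base points at level $n$ form a nonempty compact set. They restrict to isomorphisms at all lower levels. So the inverse limit of these sets is nonempty.

Given a tower, let $Z$ be the graph on $V\times\ZZ$ that carries $V_n$ on $V\times\{n\}$ and has one more colour, the permutation $\theta(v,n)=(v,n+1)$. It is connected. It is vertex-transitive, because shifting the indices of a tower gives a tower.

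For a graph $N$ with these colours, let $N_0$ denote $N$ without the colour $\theta$. Then $N=Z$ has the following property:
\begin{enumerate}
\item[$(*)$] $N_0$ satisfies $\Sigma$, and $\theta$ is an isomorphism from $N_0$ onto $\varphi(N_0)$.
\end{enumerate}
This is a condition on the balls of some fixed radius $R$.

\subsection{Concluding the proof}
Let $(N,Q)$ be any pair such that $N$ has the same $R$-ball as $Z$. Then $N$ satisfies $(*)$.

We first show that all switches are closed, that is, $g_j=1$ on $N$ for all $j$. By \eqref{eq:We}, all relators $R_{ji}$ hold on $N$. We have $g_1=1$ by $\Sigma$. Suppose that $g_j=1$. By $(*)$, $\theta s\theta^{-1}=\hat s$ for $s\in\{x_*,y_*,t_*\}$. So $\gamma_j=\theta g_j\theta^{-1}=1$. Now $R_{j1}$ gives $g_{j+1}=1$, and $R_{j0}$ gives $\rho_{j0}=1$.

It follows that every word over $S_0$ that is trivial on $X$ is trivial on $N$. In particular $\mathcal R$ holds. By Lemma~\ref{lem:terms}, $N_0$ is a model of $\TT(X,P)$, and $Q$ is transitive on each of its sorts. Apply Lemma~\ref{lem:force}, and transport its conclusion by $\theta^{-1}$. We obtain:
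\begin{enumerate}
\item[$(**)$] each component of $N_0$ can be identified with $X$ in such a way that its stabiliser in any transitive subgroup of $\Aut(N)$ induces a dense subgroup of $P$.
\end{enumerate}

\smallskip\noindent\emph{The graph $N$ is isomorphic to $Z$.}
The permutation $\theta$ maps each component of $N_0$ into a component of $N_0$. Let $\Theta$ be the induced map on the set of components. It is not injective, by Lemma~\ref{lem:self}. It has no periodic points, since otherwise by transitivity a positive power of $\Theta$ would be the identity.

Write $[v]$ for the component of $v$ in $N_0$, and fix a vertex $o$. Say that $v$ has \emph{height} $n$ if $\Theta^i[v]=\Theta^{i+n}[o]$ for all large $i$. Every vertex has a height because $N$ is connected, and the height is unique because $\Theta$ has no periodic points. The map $\theta$ raises the height by one, and the other colours preserve it.

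Let $V$ be the set of vertices of height $0$, and let $V_n$ be the pullback of $N_0$ to $V$ along $\theta^n$. By $(*)$ and $(**)$ this is a tower. Hence $N\cong Z$.

\smallskip\noindent\emph{The group $Q$ is $\Aut(N)$.}
Let $g\in\Aut(N)$, and let $A$ be a finite set of vertices. Since $N$ comes from a tower, we can move the points of $A$, each by a suitable power of $\theta$, to a finite set $A'$ inside a single component $C$ of $N_0$. Choose $q\in Q$ with $qC=gC$. By $(**)$, $q^{-1}g$ induces an element of $P$ on $C$, and it agrees on $A'$ with an element of $Q$. Automorphisms commute with $\theta$, so $g$ agrees on $A$ with an element of $Q$. Thus $Q$ is dense. Being closed, it equals $\Aut(N)$.

\smallskip
We have shown that $Z$ is finitely determined. By $(**)$, and because the group of a block is closed, $(X,P)$ is a block of $(Z,\Aut(Z))$. Since $(Y,G)$ is a block of $(X,P)$, it is a block of $(Z,\Aut(Z))$ as well. This proves Theorem~\ref{thm:main}.

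\section{Proof of Corollary~\ref{cor:main}}

By Lemma~\ref{lem:comp}, $G/N$ is the group of a computable pair. Take $Z$ as in Theorem~\ref{thm:main}, and let $P=\Aut(Z)$. By the definition of a block, $G/N$ is the quotient of an open subgroup of $P$ by a compact normal subgroup. The proof of $(2)\Rightarrow(1)$ shows that $P$ is computably locally compact.

Attach a disc to each cycle of $Z$ of length at most $2R+1$. The $1$-skeleton of the universal cover is vertex-transitive and has the same $R$-ball as $Z$. So it is isomorphic to $Z$. Hence $Z$ is large-scale simply connected, which means that $P$ is compactly presented; see \cite[Section 2]{dlST}.

Finally, consider the closed subgroups of $P$ that meet each of the finitely many open sets $\{g: go=v\}$, where $v$ is adjacent to $o$. They form an open subset of the Chabauty space. Each of them is vertex-transitive, and so equals $P$. Thus $P$ is an isolated point. \qed

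\medskip
We leave three questions open. Can $\Aut(Z)$ in Theorem~\ref{thm:main} be chosen simple? Ours maps onto $\ZZ$. Can one arrange that the action on the block lifts to an embedding of $G$ into $\Aut(Z)$? And is there a comparable characterisation for computably locally compact groups that are not totally disconnected?

\begin{thebibliography}{BORS02}

\bibitem[BORS02]{BORS} J.-C. Birget, A.~Yu. Olshanskii, E.~Rips and M.~V. Sapir. Isoperimetric functions of groups and computational complexity of the word problem. \emph{Ann. of Math. (2)}, 156:467--518, 2002.

\bibitem[BH74]{BH} W.~W. Boone and G.~Higman. An algebraic characterization of groups with soluble word problem. \emph{J. Austral. Math. Soc.}, 18:41--53, 1974.

\bibitem[BM00]{BM} M.~Burger and S.~Mozes. Groups acting on trees: from local to global structure. \emph{Publ. Math. IH\'ES}, 92:113--150, 2000.

\bibitem[CGP07]{CGP} Y.~de Cornulier, L.~Guyot and W.~Pitsch. On the isolated points in the space of groups. \emph{J. Algebra}, 307:254--277, 2007.

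\bibitem[dlST19]{dlST} M.~de la Salle and R.~Tessera. Characterizing a vertex-transitive graph by a large ball. \emph{J. Topol.}, 12:705--743, 2019. arXiv:1508.02247.

\bibitem[DRS12]{DRS} B.~Durand, A.~Romashchenko and A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.}, 78:731--764, 2012.

\bibitem[FT16]{FT} J.~Frisch and O.~Tamuz. Transitive graphs uniquely determined by their local structure. \emph{Proc. Amer. Math. Soc.}, 144:1913--1918, 2016.

\bibitem[Geo17]{Geo} A.~Georgakopoulos. On covers of graphs by Cayley graphs. \emph{European J. Combin.}, 64:57--65, 2017.

\bibitem[Hig61]{Hig} G.~Higman. Subgroups of finitely presented groups. \emph{Proc. Roy. Soc. London Ser. A}, 262:455--475, 1961.

\bibitem[Hoc09]{Hoc} M.~Hochman. On the dynamics and recursive properties of multidimensional symbolic systems. \emph{Invent. Math.}, 176:131--167, 2009.

\bibitem[MNg23]{MNg} A.~G. Melnikov and K.~M. Ng. Separating notions in effective topology. \emph{Internat. J. Algebra Comput.}, 33:1687--1711, 2023.

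\bibitem[MN22]{MN22} A.~Melnikov and A.~Nies. Computably locally compact totally disconnected groups. arXiv:2204.09878, 2022.

\bibitem[MN24]{MN24} A.~G. Melnikov and A.~Nies. Computably locally compact groups and their closed subgroups. arXiv preprint, July 2024.

\bibitem[OAI26]{OAI} OpenAI. Finite algebraic envelopes and the Boone--Higman conjecture. Preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[Smi17]{Smi} S.~M. Smith. A product for permutation groups and topological groups. \emph{Duke Math. J.}, 166:2965--2999, 2017.

\end{thebibliography}

\end{document}
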